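# A short proof of existence and characterization of Markovian equilibria in discrete-time Dynkin games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen, Lindensjö and Neumann characterized the randomized Markovian equilibria of a two-player Dynkin game by a Wald–Bellman system, and proved that an equilibrium exists when the state space is countable. We prove both theorems, under a weaker integrability hypothesis, from one telescoping identity and one explicit continuous map on a product of intervals. The only tool beyond basic probability and compactness is Brouwer's theorem. Their zero-sum theorem follows in a few more lines. We also show that countability cannot be dropped from the general existence theorem.

## 1. Setting and statements

Let $X$ be a Markov chain with kernel $\Pi$ on a measurable space $E$, started at $x$ under $\mathbb P_x$. Fix $\alpha\in(0,1]$ and put $Q=\alpha\Pi$, so that $Q^nu(x)=\mathbb E_x[\alpha^nu(X_n)]$. Throughout, $\{i,j\}=\{1,2\}$.

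Let $\xi^i_n$ ($i=1,2$, $n\ge0$) be uniform on $(0,1)$, independent of each other and of $X$. Player $i$ may use any stopping time $\tau_i$ of the filtration $\sigma(X_0,\dots,X_n,\xi^i_0,\dots,\xi^i_n)$. Given measurable $f_i,g_i,h_i:E\to\mathbb R$ and writing $T=\tau_1\wedge\tau_2$, she receives

$$
R_i=\begin{cases}
\alpha^Tf_i(X_T)&\text{if }\tau_i<\tau_j,\\
\alpha^Tg_i(X_T)&\text{if }\tau_j<\tau_i,\\
\alpha^Th_i(X_T)&\text{if }\tau_i=\tau_j<\infty,\\
0&\text{if }T=\infty.
\end{cases}
$$

A measurable $p_i:E\to[0,1]$ defines the Markovian randomized stopping time $\tau^{p_i}=\inf\{n\ge0:\xi^i_n\le p_i(X_n)\}$. We call $p=(p_1,p_2)$ an *equilibrium* if, for both $i$ and every $x$, the time $\tau^{p_i}$ maximizes $\mathbb E_xR_i$ against $\tau^{p_j}$ among all stopping times available to player $i$. Its *values* are the functions $v_i(x)=\mathbb E_xR_i$. This is the "global Markovian randomized equilibrium" of [1].

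Put $k=\max_i\max(|f_i|,|g_i|,|h_i|)$ and $Z_n=\sup_{m\ge n}\alpha^mk(X_m)$. Our standing hypothesis is

$$
\mathbb E_xZ_0<\infty\quad\text{and}\quad \mathbb E_xZ_n\to0\qquad\text{for every }x. \tag{H}
$$

Given $p$ and $v=(v_1,v_2)$, the payoffs to player $i$ from stopping and from continuing are the functions

$$
S_i=p_jh_i+(1-p_j)f_i,\qquad C_i=p_jg_i+(1-p_j)Qv_i .
$$

The Wald–Bellman system is

$$
v_i=\max(S_i,C_i)=p_iS_i+(1-p_i)C_i,\qquad i=1,2. \tag{B}
$$

The second equality says that $p_i=1$ where $S_i>C_i$ and $p_i=0$ where $S_i<C_i$. So (B) is the six-part system of [1, §4].

Call a measurable function $u$ *vanishing* if, for every $x$, the numbers $Q^n|u|(x)$ are finite and tend to $0$.

**Theorem 1 (characterization).** *Let $E$ be arbitrary. A pair $p$ is an equilibrium with values $v$ if and only if $v_1,v_2$ are vanishing and (B) holds.*

**Theorem 2 (existence).** *If $E$ is countable, an equilibrium exists. If also $(f_1,g_1,h_1)=(f_2,g_2,h_2)$, there is one with $p_1=p_2$.*

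These contain Theorems 4.2, 7.1 and 7.6 of [1]; the hypotheses are compared in §3.4.

## 2. Earlier proofs, and what is new

Theorems 1 and 2 are due to Christensen, Lindensjö and Neumann [1], under a stronger hypothesis than (H). Their proof constructs an auxiliary killed and absorbed chain, applies the optimal stopping theory of [2] to it, and determines all its optimal Markovian randomized rules. For existence, it then proves by finite-horizon approximation that the optimal value is continuous in the opponent's strategy. This shows that the best-response correspondence has closed graph, and an infinite-dimensional Kakutani theorem finishes the proof.

A Dynkin game is also a stochastic game, and that literature offers three other routes to existence.

- Fink [3] and Takahashi [4] treat finite state spaces, and Federgruen [5] treats countable ones with bounded payoffs. They combine discounted dynamic programming with Kakutani-type theorems.
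- Jaśkiewicz and Nowak [6] allow unbounded payoffs whose discounted sums satisfy a uniform integrability condition. They use occupation measures, the Kakutani–Fan–Glicksberg theorem, and approximation by bounded games.
- For finite state spaces there are proofs by Brouwer's theorem. Some adapt Nash's map; see [7] and [8, footnote 4]. Barakat, Panageas and Varvitsiotis [9] use a projected policy gradient and a gradient domination inequality.

**What is new** is a proof of the full theorems, unbounded payoffs included, that needs no auxiliary process, optimal stopping or dynamic programming theorem, set-valued map, or truncation of the payoffs or horizon. We let $v$ be a free unknown in the box $|v_i|\le W$, where $W(x)=\mathbb E_xZ_0$. The fixed-point map then looks only one step ahead, so no infinite-horizon payoff has to be shown continuous in the strategies. The single function $W$ makes the box invariant, makes the map continuous, and removes the boundary term in the telescoping sum.

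The weaker hypothesis (H) is a by-product. The counterexample in §5 is, to my knowledge, new for Dynkin games.

The individual devices are classical. Telescoping is the usual verification argument, and treating strategies and values as joint unknowns is familiar in stochastic games. Our update of $p$ is the projection map for variational inequalities (cf. [10]), a relative of Nash's map [11]. Section 4 uses Shapley's operator [12], and §5 adapts an idea of Levy [13].

## 3. The proofs

### 3.1. The bound $W$

Let $W(x)=\mathbb E_xZ_0$. By the Markov property, $Q^nW(x)=\mathbb E_xZ_n$. Hence (H) gives

$$
k\le W<\infty,\qquad QW\le W,\qquad Q^nW\to0\ \text{ pointwise}. \tag{1}
$$

In particular, every measurable $u$ with $|u|\le W$ is vanishing. Also $|R_i|\le Z_0$, so every expected payoff is bounded in absolute value by $W$.

### 3.2. Proof of Theorem 1

Fix $i$ and $x$, and let the opponent use $\sigma=\tau^{p_j}$.

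*Necessity.* The values are measurable and bounded in absolute value by $W$, so they are vanishing. Stopping at time $0$ pays $S_i(x)$. Continuing at time $0$ and following $p_i$ afterwards pays $C_i(x)$, by the Markov property. The time $\tau^{p_i}$ chooses between these two strategies by the independent coin $\xi^i_0$, so $v_i=p_iS_i+(1-p_i)C_i\le\max(S_i,C_i)$. Neither strategy is a profitable deviation, so equality holds.

*Sufficiency.* Let player $i$ use any stopping time $\tau$. Put $T=\tau\wedge\sigma$ and

$$
Y_n=R_i\mathbf 1_{\{T<n\}}+\alpha^nv_i(X_n)\mathbf 1_{\{T\ge n\}} .
$$

Then $Y_0=v_i(x)$, each $Y_n$ is integrable, and

$$
\mathbb E_x|Y_n-R_i|\le \mathbb E_xZ_n+Q^n|v_i|(x)\to0. \tag{2}
$$

On $\{T<n\}$ we have $Y_{n+1}=Y_n$. On $\{T\ge n\}$, the variable $\alpha^{-n}Y_{n+1}$ is given by the table

$$
\begin{array}{c|cc}
&\sigma=n&\sigma>n\\ \hline
\tau=n&h_i(X_n)&f_i(X_n)\\
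\tau>n&g_i(X_n)&\alpha v_i(X_{n+1})
\end{array}
$$

Condition on $(X_m,\xi^i_m)_{m\le n}$ and $(\xi^j_m)_{m<n}$. These determine the events $\{T\ge n\}$ and $\{\tau=n\}$. On $\{T\ge n\}$, the first column has conditional probability $p_j(X_n)$, and independently $X_{n+1}$ has law $\Pi(X_n,\cdot)$. So the two rows average to $S_i(X_n)$ and $C_i(X_n)$. Summing the increments $\mathbb E_x[Y_{n+1}-Y_n]$ and using (2), we get

$$
\mathbb E_xR_i-v_i(x)=\sum_{n\ge0}\alpha^n\,\mathbb E_x\Big[\mathbf 1_{\{T\ge n\}}\Big(\mathbf 1_{\{\tau=n\}}S_i(X_n)+\mathbf 1_{\{\tau>n\}}C_i(X_n)-v_i(X_n)\Big)\Big]. \tag{3}
$$

Since $v_i=\max(S_i,C_i)$, every term is at most $0$.

If $\tau=\tau^{p_i}$, integrate out $\xi^i_n$, which is independent of $(X_n,\mathbf 1_{\{T\ge n\}})$. The inner bracket becomes $(p_iS_i+(1-p_i)C_i-v_i)(X_n)=0$. Thus no stopping time earns more than $v_i(x)$, and $\tau^{p_i}$ earns exactly $v_i(x)$. ∎

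### 3.3. Proof of Theorem 2

Every continuous self-map $F$ of a countable product of nonempty compact intervals has a fixed point. Indeed, freeze all but the first $m$ coordinates. Brouwer's theorem gives a point $z^m$ that agrees with $F(z^m)$ in the first $m$ coordinates. A subsequence of $(z^m)$ converges coordinatewise, and its limit is fixed by $F$.

Take the product of intervals

$$
K=\{(p,v):\ 0\le p_i(x)\le1,\ \ |v_i(x)|\le W(x)\ \text{ for all }i,x\},
$$

and define $F(p,v)=(p',v')$ by

$$
p_i'=\min\big(1,\,(p_i+S_i-C_i)^+\big),\qquad v_i'=\max(S_i,C_i).
$$

By (1), the functions $f_i,g_i,h_i,Qv_i$ lie between $-W$ and $W$. So do their convex combinations $S_i$ and $C_i$, and therefore $F(K)\subseteq K$.

For each $x$, the series $Qv_i(x)=\alpha\sum_y\Pi(x,y)v_i(y)$ converges uniformly on $K$, because $QW(x)<\infty$. Hence $F$ is continuous.

Let $(p,v)$ be a fixed point. Then $v_i=\max(S_i,C_i)$. The equation $p_i'=p_i$ forces $p_i=1$ where $S_i>C_i$ and $p_i=0$ where $S_i<C_i$. So (B) holds. Since $|v_i|\le W$, Theorem 1 shows that $p$ is an equilibrium.

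In a symmetric game, $F$ preserves the diagonal $\{p_1=p_2,\ v_1=v_2\}$ of $K$. This is again a product of intervals, so the same argument applies to it. ∎

### 3.4. The hypotheses of [1] imply ours

In [1], $\alpha<1$, and $\tilde X$ is the chain $X$ killed with probability $1-\alpha$ at each step. All functions are $0$ after killing. The last time $\zeta$ at which $\tilde X$ is alive is independent of $X$, with $\mathbb P(\zeta=n)=(1-\alpha)\alpha^n$. So for measurable $u\ge0$,

$$
(1-\alpha)\sum_{n\ge0}Q^nu(x)=\mathbb E_xu(X_\zeta)\le\mathbb E_x\sup_nu(\tilde X_n). \tag{4}
$$

The standing assumption of [1] is $\mathbb E_x\sup_nk(\tilde X_n)<\infty$ for all $x$. By (4), $\sum_nQ^nk$ is then finite. Since $\mathbb E_xZ_n\le\sum_{m\ge n}Q^mk(x)$, (H) follows.

The verification part of [1, Theorem 4.2] assumes that the solution of (B) satisfies $\mathbb E_x\sup_nv_i(\tilde X_n)<\infty$. This supremum equals $\sup_nv_i^+(\tilde X_n)$ almost surely, so $v_i^+$ is vanishing by (4). Also $v_i\ge S_i\ge-W$. Hence $v_i$ is vanishing and Theorem 1 applies.

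This completes the proof of Theorems 4.2, 7.1 and 7.6 of [1].

Hypothesis (H) is strictly weaker. For $X_n=X_0+n$ on $\mathbb N_0$ and $k(x)=\alpha^{-x}/(x+1)$, it holds although $\sum_nQ^nk=\infty$. Its second condition cannot be omitted, by [1, Example 7.4].

## 4. Zero-sum games on arbitrary state spaces

Let $(f_1,g_1,h_1)=(f,g,h)$ and $(f_2,g_2,h_2)=(-g,-f,-h)$. Write $\operatorname{val}$ for the mixed value of a matrix game in which the row player maximizes, and put

$$
A_v=\begin{pmatrix}h&f\\ g&Qv\end{pmatrix}.
$$

The first row and first column correspond to stopping. The following contains Theorems 5.4 and 5.8 of [1].

**Corollary 3.** *The equation $v=\operatorname{val}A_v$ has exactly one measurable solution. It is the increasing limit of the iteration started at $f\wedge g\wedge h$. The equilibria are exactly the measurable choices of a saddle point $p(x)$ of $A_v(x)$. With $w=Qv$, one such choice is given by the first applicable line of*

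$$
(p_1,p_2)=\begin{cases}
(1,1)&\text{if }g\le h\le f,\\
(1,0)&\text{if }w\le f\le h,\\
(0,1)&\text{if }h\le g\le w,\\
(0,0)&\text{if }f\le w\le g,\\[2pt]
\dfrac{(g-w,\ f-w)}{f+g-h-w}&\text{if }h\wedge w>f\vee g\ \text{ or }\ h\vee w<f\wedge g .
\end{cases}
$$

*A pure (that is, $\{0,1\}$-valued) equilibrium exists if and only if the last case occurs at no state.*

*Proof.* The first four lines are exactly the conditions for the four cells to be saddle points. If all fail, each cell has a strictly profitable move to an adjacent cell. No such move can be reversed, so the moves form a cycle, whose two orientations give the two conditions of the last line. Conversely, those conditions exclude the first four lines. Under them, the stated probabilities lie in $(0,1)$ and make both players indifferent.

The value of the matrix is nondecreasing and $1$-Lipschitz in $w$, and lies in $[f\wedge h,\ g\vee h]\subseteq[-k,k]$. So the iterates increase and stay in $[-k,k]$. Their limit solves the equation, by dominated convergence. Every solution has $|v|\le k$ and is therefore vanishing. Two solutions satisfy $|v-v'|\le Q|v-v'|\le\dots\le2Q^nW\to0$, so they coincide.

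Finally, for $v_1=-v_2=v$, system (B) says precisely that $p(x)$ is a saddle point of $A_v(x)$ with value $v(x)$. Apply Theorem 1. ∎

## 5. Countability cannot be dropped

This section is not needed for the results above. As in Levy's deterministic example for stochastic games [13], we force a measurable function to alternate along the orbits of a mixing map.

**Proposition 4.** *There is a game with compact metric state space, continuous payoffs, a continuous deterministic transition and $\alpha=\frac12$ that has no equilibrium in the sense of §1.*

*Proof.* Let $E=\{0,1\}^{\mathbb N_0}\times\{1,2\}$, and let $L$ be the left shift. The chain moves from $x=(\omega,i)$ to $\theta x=(L\omega,j)$. Put $s_1=1$ and $s_2=-1$. At $x=(\omega,i)$, set

$$
f_i=g_i=h_i=s_i(2+\omega_0),\qquad g_j=8s_j,\qquad f_j=h_j=-9 .
$$

Suppose $p$ is an equilibrium with values $v$. Then $|v_1|,|v_2|\le9$, and (B) holds.

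At $x=(\omega,i)$ we have $S_j=-9<C_j$, so $p_j(x)=0$. Write $q(x)=p_i(x)$. Then $C_i(x)=\frac12v_i(\theta x)$, which gives $|v_i(x)|\le\frac92$. Using $v_i(\theta x)=C_i(\theta x)$, we obtain

$$
S_i(x)=s_i(2+\omega_0),\qquad C_i(x)=4s_i\,q(\theta x)+\tfrac14\big(1-q(\theta x)\big)\,v_i(\theta^2x).
$$

If $q(\theta x)=1$, then $S_i(x)-C_i(x)$ has sign $-s_i$. If $q(\theta x)=0$, then $|C_i(x)|\le\frac98$, so it has sign $s_i$. Therefore

$$
q(\theta x)\in\{0,1\}\quad\Longrightarrow\quad
q(x)=\begin{cases}1-q(\theta x)&\text{if }i=1,\\ q(\theta x)&\text{if }i=2.\end{cases} \tag{5}
$$

Let $I=\{0<q<1\}$. By (5), $x\in I$ implies $\theta x\in I$. On $I$, indifference gives $s_i(2+\omega_0)=\frac12v_i(\theta x)$, so $\theta x$ determines $\omega_0$. Thus at most one of the two preimages $y^0,y^1$ of a state $y$ lies in $I$, and neither does unless $y\in I$.

Let $\mu$ be fair coin-tossing measure times the uniform measure on $\{1,2\}$. It is preserved by $\theta$, and

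$$
\mu(I)=\int\tfrac12\big(\mathbf 1_I(y^0)+\mathbf 1_I(y^1)\big)\,\mu(dy)\le\tfrac12\mu(I).
$$

So $\mu(I)=0$, and $u(\omega)=q(\omega,1)$ is almost surely $\{0,1\}$-valued. Applying (5) twice gives $u\circ L^2=1-u$ almost surely, so $u$ has mean $\frac12$. But $u=u\circ L^{4n}$ almost surely for every $n$, so $u$ is almost surely constant by Kolmogorov's zero–one law. This is a contradiction. ∎

## References

1. S. Christensen, K. Lindensjö, B. A. Neumann, *Markovian randomized equilibria for general Markovian Dynkin games in discrete time*, arXiv:2307.13413.
2. G. Peskir, A. Shiryaev, *Optimal Stopping and Free-Boundary Problems*, Birkhäuser, 2006.
3. A. M. Fink, *Equilibrium in a stochastic n-person game*, J. Sci. Hiroshima Univ. Ser. A-I 28 (1964), 89–93.
4. M. Takahashi, *Equilibrium points of stochastic non-cooperative n-person games*, J. Sci. Hiroshima Univ. Ser. A-I 28 (1964), 95–99.
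5. A. Federgruen, *On N-person stochastic games with denumerable state space*, Adv. Appl. Probab. 10 (1978), 452–471.
6. A. Jaśkiewicz, A. S. Nowak, *Constrained discounted stochastic games*, arXiv:2112.07960.
7. X. Deng, N. Li, D. Mguni, J. Wang, Y. Yang, *On the complexity of computing Markov perfect equilibrium in general-sum stochastic games*, Natl. Sci. Rev. 10 (2023), nwac256.
8. E. Solan, O. N. Solan, *Sunspot equilibrium in general quitting games*, arXiv:1803.00878.
9. A. Barakat, I. Panageas, A. Varvitsiotis, *Convex Markov games and beyond: new proof of existence, characterization and learning algorithms for Nash equilibria*, AISTATS 2026, arXiv:2602.12181.
10. P. Hartman, G. Stampacchia, *On some non-linear elliptic differential-functional equations*, Acta Math. 115 (1966), 271–310.
11. J. Nash, *Non-cooperative games*, Ann. of Math. 54 (1951), 286–295.
12. L. S. Shapley, *Stochastic games*, Proc. Natl. Acad. Sci. USA 39 (1953), 1095–1100.
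13. Y. Levy, *Discounted stochastic games with no stationary Nash equilibrium: two examples*, Econometrica 81 (2013), 1973–2007.
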